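\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\db}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Land}{\mathrm{Land}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[A sharp criterion for landmark space]{A sharp criterion for stochastic completeness of landmark space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Brownian motion of $n$ landmarks in $\R^d$ with radial cometric kernel $k$ exists for all times whenever $\int_0 r\dd r/(k(0)-k(r))$ diverges. This weakens the small-scale hypothesis in a theorem of Habermann and Sommer and removes their hypotheses on the Fourier transform, so that the Gaussian kernel is covered. The test is optimal on the line: below every modulus that fails it, we construct a kernel whose landmark spaces are geodesically complete and for which two landmarks never collide, although a larger number do. For kernels with regular spectral decay we obtain a full characterization. In particular, the Sobolev metric of order $s>d/2$ is stochastically complete if and only if $d\geq2$ or $s\geq3/2$. For $d\geq 2$, this corrects a threshold stated in the literature.
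\end{abstract}

\maketitle

\section{Introduction}

\noindent
Riemannian Brownian motion on the landmark manifolds of Joshi and Miller~\cite{JM} is a basic model of random shape change. The model is defined for all times only if the manifold is stochastically complete, which here means that landmarks neither collide nor escape in finite time. We study for which metrics this holds.

For $n\geq2$ and $d\geq1$, let $\Land^n\subset\R^{nd}$ be the set of tuples $\lm=(x_1,\dots,x_n)$ of distinct points of $\R^d$. As in~\cite{MMM}, we equip it with the metric $g$ whose cometric is
\[
g^{ij}(\lm)=k(\|x_i-x_j\|)I_d .
\]
We keep the standing assumptions of~\cite{HS}. Thus $k\colon[0,\infty)\to\R$ is continuous, positive, strictly decreasing and smooth on $(0,\infty)$, and $k(\|x-y\|)$ is positive definite on $\R^d$. We write
\[
\psi(r)=k(0)-k(r).
\]
For $d=1$ the components of $\Land^n$ are isometric, and completeness refers to any one of them.

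Habermann, Harms and Sommer~\cite{HHS} studied the case $n=2$. Habermann, Preston and Sommer~\cite{HPS} proved that $\Land^n$ is geodesically complete if and only if
\begin{equation}\label{eq:geo}
\int_0^1\frac{\db r}{\sqrt{\psi(r)}}=\infty .
\end{equation}
Habermann and Sommer~\cite{HS} established stochastic completeness for all $n$ under two hypotheses. The first is that $\psi(r)\leq cr^2\log(1/r)$ near zero. The second is that $k$ has a positive continuous Fourier transform with $\widehat k(\xi)\geq b\|\xi\|^{-p}$ at high frequencies, which excludes all smooth kernels. Habermann, Nishino and Sommer~\cite{HNS} extended this to quotients by rigid motions, with the same hypotheses on scalar kernels. Our first theorem weakens the first hypothesis and removes the second.

\begin{thm}\label{thm:main}
If
\begin{equation}\label{eq:test}
\int_0^1\frac{r\dd r}{\psi(r)}=\infty,
\end{equation}
then $(\Land^n,g)$ is stochastically complete for all $n\geq2$.
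\end{thm}

For $\psi(r)=r^2\Omega(\log(1/r))$, condition~\eqref{eq:test} reads $\int^\infty\db t/\Omega(t)=\infty$. No weaker upper bound on $\psi$ suffices, even in the presence of geodesic completeness and the Fourier hypothesis.

\begin{thm}\label{thm:sharp}
Let $d=1$. There is an absolute constant $n_0$ with the following property. For every nondecreasing $\Omega\colon[1,\infty)\to(0,\infty)$ with $\int_1^\infty\db t/\Omega(t)<\infty$, there is a scale mixture $k$ of Gaussian kernels such that
\begin{enumerate}[\rm(i)]
\item $\psi(r)\leq r^2\Omega(\log(1/r))$ near zero, and $\widehat k$ is positive and continuous with $\widehat k(\xi)\geq b|\xi|^{-4}$ for some $b>0$ and all $|\xi|\geq1$;
\item every $\Land^n$ is geodesically complete, and $\Land^2$ is stochastically complete;
\item $\Land^{n_0}$ is stochastically incomplete.
\end{enumerate}
\end{thm}

So stochastic completeness, unlike geodesic completeness, can depend on the number of landmarks. The kernels in Theorem~\ref{thm:sharp} have strongly oscillating spectral decay, and without such oscillation the question has a complete answer. Let $\mu$ be the spectral measure of $k$, so that $k(\|x\|)=\int\e^{\im\langle x,\xi\rangle}\mu(\db\xi)$, and set
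\[
\ell(t)=\e^{2t}\mu\left(\{\|\xi\|>\e^t\}\right).
\]

\begin{thm}\label{thm:rough}
The following statements hold for every $n\geq2$.
\begin{enumerate}[\rm(i)]
\item If $d=1$ and~\eqref{eq:geo} fails, then $\Land^n$ is stochastically incomplete.
\item If $d\geq2$ and $\int_0^\infty\ell(t)^{-d/2}\dd t<\infty$, then $\Land^n$ is stochastically complete.
\item Suppose that $\mu=(2\pi)^{-d}\,\widehat k\dd\xi$ and that, at high frequencies, $\|\xi\|^{d+2}\widehat k(\xi)$ is comparable to a positive monotone function of $\|\xi\|$. Then $\Land^n$ is stochastically complete if and only if $d\geq2$ or~\eqref{eq:geo} holds.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sobolev}
Let $n\geq2$. For the Gaussian kernel, $\Land^n$ is stochastically complete in every dimension. For the kernel of $(\operatorname{Id}-\sigma^2\Delta)^{-s}$ with $s>d/2$, it is stochastically complete if and only if $d\geq2$ or $s\geq3/2$.
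\end{cor}

For $d\geq2$ and $d/2<s<1+d/2$, landmark space is therefore stochastically complete but geodesically incomplete. This contradicts the collision statements for $d\geq2$ in~\cite{HHS} and~\cite[Theorem~5]{HPS}, on which the discussion of sharpness in~\cite{HS} relies. Remark~\ref{rem:two} traces the discrepancy to a missing drift term.

We prove optimality only for $d=1$. We do not know whether, for $d\geq2$, some irregular kernel outside Theorems~\ref{thm:main} and~\ref{thm:rough} gives a stochastically incomplete landmark space.

Two classical criteria are used, see~\cite{G1} and~\cite[Theorems~6.2 and~9.1]{G2}.

\begin{thm}\label{thm:classical}
Let $M$ be a connected Riemannian manifold.
\begin{enumerate}[\rm(i)]
\item $M$ is stochastically complete if and only if every bounded solution of $\Delta u=u$ vanishes.
\item If $M$ is geodesically complete and the volumes $V(R)$ of the balls about some point satisfy $\int^\infty R\dd R/\log V(R)=\infty$, then $M$ is stochastically complete.
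\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm:main} follows the volume growth strategy of~\cite{HS}. We replace the eigenvalue estimate used there by one that exploits that $n$ is fixed and holds for every kernel. Theorem~\ref{thm:rough} needs finer volume bounds, together with capacity arguments in the spirit of Masamune~\cite{Ma} and Grigor'yan and Masamune~\cite{GM}. In Theorem~\ref{thm:sharp}, nested clusters of landmarks take turns in driving each other towards collision. The use of couplings between directions to force explosion is reminiscent of an example of Lyons~\cite{Ly}.

\medskip

\paragraph{\bf Paper outline.}
Section~\ref{sec:kernels} relates $\psi$ to the spectral measure. Section~\ref{sec:volume} bounds the cometric and the volume, and Section~\ref{sec:complete} deduces Theorems~\ref{thm:main} and~\ref{thm:rough} and Corollary~\ref{cor:sobolev}. Section~\ref{sec:laplace} computes the Laplacian for slowly varying Gaussian mixtures, which is used in Section~\ref{sec:explosion} to prove Theorem~\ref{thm:sharp}.

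\section{Cometric kernels and their spectral measures}\label{sec:kernels}

\noindent
We express the integral conditions through $\mu$ and locate geodesic balls. In Sections~\ref{sec:kernels} to~\ref{sec:complete}, the constants $c,C>0$ may depend on $k$, $n$ and $d$, and $\asymp$ means comparability up to such constants. The measure $\mu$ is finite and invariant under orthogonal maps. Set
\[
L(t)=\int\min\left(\e^{2t},\|\xi\|^2\right)\mu(\db\xi),\qquad
\rho(t)=\int_0^t\frac{\db s}{\sqrt{L(s)}} .
\]
The function $L$ is positive, nondecreasing and locally Lipschitz, with $L'=2\ell$ almost everywhere. By monotonicity,
\begin{equation}\label{eq:rho}
\rho(t)\rho'(t)\geq t/L(t)\qquad(t\geq0).
\end{equation}
Let $\mu_0$ be the restriction of $\mu$ to $\R^d\setminus\{0\}$. Averaging $k$ over large balls gives $\mu(\{0\})=k(\infty)$. Hence the Fourier transform of $\mu_0$ is $k-k(\infty)$, which is positive and vanishes at infinity.

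\begin{lemma}\label{lem:spectral}
We have $\psi(\e^{-t})\asymp\e^{-2t}L(t)$. Moreover, the support of $\mu_0$ contains spheres about the origin of arbitrarily small positive radius.
\end{lemma}

\begin{proof}
The upper bound follows from $1-\cos u\leq2\min(1,u^2)$. Since $\psi$ increases, $\psi(r)$ is at least the mean of $\psi(\|x\|)$ over $\|x\|\leq r$. This mean is $\int(1-\beta(r\xi))\,\mu(\db\xi)$, where $\beta$ is the characteristic function of the uniform law on the unit ball. The lower bound follows from $1-\beta(\xi)\geq c\min(1,\|\xi\|^2)$.

Suppose that $\mu_0$ vanishes on a ball about the origin. Choose a nonzero Schwartz function $\phi\geq0$ with Fourier transform supported in that ball. Then $\int\phi\,(k-k(\infty))=0$, which is impossible. Orthogonal invariance gives the second claim.
\end{proof}

Thus~\eqref{eq:test} means $\int^\infty\db t/L=\infty$, and~\eqref{eq:geo} means $\rho(\infty)=\infty$. Put
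\[
q(\lm)=\min_{i\neq j}\|x_i-x_j\|,\qquad
U_n(R,t)=\left\{\lm\in\Land^n:\max_i\|x_i\|\leq R,\ q(\lm)\geq\e^{-t}\right\},
\]
where $t=\infty$ is allowed and $q=\infty$ for a single landmark. The next lemma restates the distance estimates of~\cite{HPS,HS}.

\begin{lemma}\label{lem:balls}
Almost everywhere, $|\nabla\log q|_g^2\leq CL(-\log q)$. If $\rho(\infty)=\infty$, then $\Land^n$ is geodesically complete, and for large $R$ the ball of radius $R$ about a fixed point lies in $U_n(CR,\rho^{-1}(CR))$.
\end{lemma}

\begin{proof}
The squared gradients of $\|x_i\|$ and $\|x_i-x_j\|$ are $k(0)$ and $2\psi(\|x_i-x_j\|)$. This gives the first claim and shows that $\|x_i\|$ and $\rho((-\log q)_+)$ are Lipschitz for $g$. The inclusion follows. Since $U_n(R,t)$ is compact for finite $t$, the Hopf--Rinow theorem gives completeness.
\end{proof}

\begin{remark}\label{rem:two}
For $n=2$, the distance $r=\|x_1-x_2\|$ has generator $F\mapsto m^{-1}(m\psi F')'$, where $m(r)=r^{d-1}(k(0)^2-k(r)^2)^{-d/2}$ is the volume density in polar coordinates. Its drift is
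\[
\frac{((d-1)k(r)-k(0))\,k'(r)}{k(0)+k(r)}+\frac{(d-1)\psi(r)}{r}.
\]
The drift derived in the arXiv version of~\cite{HHS} and used in~\cite{HPS} lacks the second term, because the Euclidean divergence $(d-1)/r$ of $\partial/\partial r$ is omitted there. For $d\geq2$, the bound $\psi\geq cr^2$ shows that the scale density satisfies $1/(m\psi)\asymp r^{1-d}\psi^{d/2-1}\geq c/r$ near zero. So two landmarks never collide when $d\geq2$, whatever the kernel. The case $d=1$ of~\cite{HHS} and the geodesic results of~\cite{HPS} are unaffected.
\end{remark}

\section{Control for the cometric and the volume}\label{sec:volume}

\noindent
We prove three lower bounds for the matrix $K(\lm)=(k(\|x_i-x_j\|))_{i,j}$ and turn them into upper bounds for $\db\!\vol=(\det K)^{-d/2}\dd\lm$. For $\alpha\in\R^n$,
\[
\alpha^\top K(\lm)\alpha=\int|E|^2\dd\mu,\qquad E(\xi)=\sum_j\alpha_j\e^{\im\langle\xi,x_j\rangle}.
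\]

We remove terms from $E$ by finite differences, which is dual to the interpolation method used in super-resolution, see~\cite{LL}. Suppose that $\|x_j-x_1\|\geq\delta$ for all $j\in J$, and let $0<\omega\leq1/\delta$. For $j\in J$, choose $\eta_j$ parallel to $x_1-x_j$ with $\langle\eta_j,x_1-x_j\rangle=\omega\delta/n$. Apply to $E$ all the operators $F\mapsto F(\cdot+\eta_j)-\e^{\im\langle\eta_j,x_j\rangle}F$. The result is a sum $\widetilde E(\xi)=\sum_{j\notin J}\widetilde\alpha_j\e^{\im\langle\xi,x_j\rangle}$ with
\begin{equation}\label{eq:elim}
|\widetilde\alpha_1|\geq c(\omega\delta)^{|J|}|\alpha_1|,\qquad
|\widetilde E(\xi)|\leq\sum_{S\subset J}|E(\xi+\eta_S)|,
\end{equation}
where $\eta_S=\sum_{j\in S}\eta_j$ has norm at most $\omega$.

The exponent in the following lemma is familiar from clustered Fourier matrices~\cite{BDGY} and flat limits of smooth kernels~\cite{BU}. We need the bound for every kernel and uniformly on $\Land^n$.

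\begin{lemma}\label{lem:eigen}
We have $\lambda_{\min}(K(\lm))\geq c\min(1,q(\lm))^{2n-2}$.
\end{lemma}

\begin{proof}
Label the points so that $|\alpha_1|$ is maximal. With $J=\{2,\dots,n\}$, $\delta=\min(1,q)$ and $\omega=1$, the bounds~\eqref{eq:elim} give $\sup_{\|\xi\|\leq1}|E|\geq c\delta^{n-1}\|\alpha\|$. It remains to prove
\begin{equation}\label{eq:compare}
\sup_{\|\xi\|\leq1}|E|^2\leq C\int|E|^2\dd\mu_0 .
\end{equation}

Suppose that the ratio of the integral to the supremum tends to zero along a sequence $E_m$. After passing to a subsequence, we can group the points so that distances stay bounded within groups and tend to infinity between groups. Then
\[
E_m(\xi)=\sum_a\e^{\im\langle\xi,y_{a,m}\rangle}F_{a,m}(\xi),\qquad \|y_{a,m}-y_{b,m}\|\to\infty\quad(a\neq b),
\]
where $F_{a,m}$ is a sum of at most $n$ exponentials with bounded frequencies. For $\zeta$ in a bounded subset of $\mathbb C^d$, the function $s\mapsto F_{a,m}(s\zeta)$ solves a monic linear differential equation of order at most $n$ with bounded coefficients. It is therefore controlled by its derivatives of order less than $n$ at zero. Rescale $E_m$ so that
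\[
\max_a\max_{|\nu|<n}|\partial^\nu F_{a,m}(0)|=1 .
\]
The $F_{a,m}$ are then locally bounded on $\mathbb C^d$. Along a subsequence they converge locally uniformly to entire functions $F_a$, not all zero. In particular the left-hand side of~\eqref{eq:compare} stays bounded, so $\int|E_m|^2\dd\mu_0\to0$.

Let $\chi\in C_c^\infty(\R^d)$ be nonnegative and equal to one on the unit ball. The Fourier transform of $\chi F_a\overline{F_b}\,\mu_0$ is the convolution of an integrable function with $k-k(\infty)$, so it vanishes at infinity. Hence the cross terms in $\int\chi|E_m|^2\dd\mu_0$ tend to zero, and $\sum_a\int\chi|F_a|^2\dd\mu_0=0$. By Lemma~\ref{lem:spectral}, the zeros of $F_a$ on any real line through the origin accumulate at the origin. So every $F_a$ vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tail}
For $d\geq2$ there is $a\geq0$ such that $\lambda_{\min}(K)\geq cq^2\ell(a-\log q)$.
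\end{lemma}

\begin{proof}
The Fourier transform of the uniform law on the unit sphere vanishes at infinity. Choose $a$ so that its modulus is at most $1/(2n)$ outside the ball of radius $\e^a$. On every centered sphere of radius greater than $\e^a/q$, the mean of $|E|^2$ is then at least $\|\alpha\|^2/2$. Integrate over the radius.
\end{proof}

On the line we need a finer estimate, a form of local nondeterminism in the sense of~\cite{Pi}. It concerns the Schur complement
\[
\Sigma(\lm)=\frac{\det K(x_1,\dots,x_n)}{\det K(x_2,\dots,x_n)}
=\min_{\alpha_1=1}\alpha^\top K(\lm)\alpha\geq\lambda_{\min}(K(\lm)).
\]

\begin{lemma}\label{lem:line}
Let $d=1$, and suppose that $|\xi|^3\widehat k(\xi)$ is comparable to a positive nondecreasing function of $|\xi|$ for $|\xi|\geq R_0\geq1$. If $|x_1-x_2|=q(\lm)\leq1$ and $\delta=\min(1,q(x_2,\dots,x_n))$, then $\Sigma(\lm)\geq c\delta^2\psi(q(\lm)/\delta)$.
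\end{lemma}

\begin{proof}
Write $q=q(\lm)$ and $r=q/\delta\leq1$, and let $\alpha_1=1$. For $j\geq3$ we have $\delta\leq|x_j-x_2|\leq2|x_j-x_1|$. Use~\eqref{eq:elim} with $J=\{3,\dots,n\}$, with $\delta/2$ in place of $\delta$, and with $\omega=1/\delta$. Only two terms remain, and
\[
|\widetilde E(\xi)|+|\widetilde E(-\xi)|\geq2|\widetilde\alpha_1\sin(q\xi)|\geq c|\sin(q\xi)| .
\]
For $|\xi|\geq2R_0/\delta$ we have $R_0\leq\delta|\xi|/2\leq|\xi+\eta_S|\leq2|\xi|$, and hence $\widehat k(\xi+\eta_S)\geq c\delta^3\widehat k(\delta\xi/2)$. Therefore
\[
\int|E|^2\dd\mu\geq c\delta^3\int_{|\xi|\geq2R_0/\delta}\sin^2(q\xi)\,\widehat k(\delta\xi/2)\dd\xi
=2c\delta^2\int_{|\eta|\geq R_0}\sin^2(2r\eta)\,\widehat k(\eta)\dd\eta .
\]
The last integral is at least $cr^2$ for $0<r\leq1$, while the corresponding integral over $|\eta|<R_0$ is at most $Cr^2$. So it is comparable to the integral over $\R$, which equals $\pi\psi(4r)\geq\pi\psi(r)$.
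\end{proof}

\begin{lemma}\label{lem:volume}
Let $R\geq1$ and $t\geq0$.
\begin{enumerate}[\rm(i)]
\item For every kernel, $\vol U_n(R,t)\leq CR^{nd}\e^{Ct}$.
\item If $d\geq2$, then $\vol U_n(R,t)\leq C\bigl(R^d+\int_0^{t+a}\ell^{-d/2}\bigr)^n$. Moreover, for measurable $F\geq0$ vanishing on $(-\infty,0)$,
\[
\int_{U_n(R,\infty)}F(-\log q)\dd\!\vol\leq C\vol U_{n-1}(R,\infty)\int_0^\infty F(s)\,\ell(s+a)^{-d/2}\dd s .
\]
\item For kernels as in Lemma~\ref{lem:line}, $\vol U_n(R,t)\leq C(R+\rho(t))^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:eigen}. For the other parts we use induction on $n$. At the cost of a factor $n^2$, we may restrict to configurations with $\|x_1-x_2\|=q$. Fix $(x_2,\dots,x_n)\in U_{n-1}(R,t)$ and integrate $\Sigma^{-d/2}$ in $x_1$. By Lemma~\ref{lem:eigen}, the region $q\geq1$ contributes at most $CR^d$. In the region $q=\e^{-s}\leq1$, polar coordinates about $x_2$ and Lemma~\ref{lem:tail} bound the contribution by $C\ell(s+a)^{-d/2}\dd s$. This proves both claims in (ii). In (iii), the same region contributes at most
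\[
C\int_{\e^{-t}}^\delta\frac{\db q}{\delta\sqrt{\psi(q/\delta)}}\leq C\int_{\e^{-t}}^1\frac{\db r}{\sqrt{\psi(r)}}\leq C\rho(t).\qedhere
\]
\end{proof}

\section{Proofs of the completeness criteria}\label{sec:complete}

\noindent
We now combine the volume bounds with Theorem~\ref{thm:classical}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $L\geq L(0)>0$ on $[0,\infty)$, the divergence of $\int\db t/L$ implies $\rho(\infty)=\infty$, and we have $\rho^{-1}(R)\geq cR$. Lemmas~\ref{lem:balls} and~\ref{lem:volume}(i) show that $\Land^n$ is geodesically complete and that $\log V(R)\leq C'\rho^{-1}(CR)$ for large $R$. Substituting $CR=\rho(t)$ and using~\eqref{eq:rho}, we find
\[
\int^\infty\frac{R\dd R}{\log V(R)}\geq c\int^\infty\frac{\rho(t)\rho'(t)}{t}\dd t\geq c\int^\infty\frac{\db t}{L(t)}=\infty .
\]
Theorem~\ref{thm:classical}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
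(i) Here $\rho(\infty)<\infty$, so $\psi(r)/r^2\to\infty$ as $r\to0$. On the component $x_1<\dots<x_n$, use the coordinates $s=\int_0^{x_2-x_1}(2\psi)^{-1/2}$ and $x_2,\dots,x_n$. The cometric is the Gram matrix in $L^2(\mu)$ of
\[
\frac{\e^{\im\xi x_2}-\e^{\im\xi x_1}}{\sqrt{2\psi(x_2-x_1)}},\quad \e^{\im\xi x_2},\ \dots,\ \e^{\im\xi x_n}.
\]
The first function has norm one and tends to zero locally uniformly as $s\to0$. As $\mu$ is finite, its inner products with the others tend to zero uniformly. So $g$ is uniformly equivalent to the Euclidean metric on some box $(0,s_0)\times Q$.

Choose $\phi\in C_c^\infty([0,s_0)\times Q)$ with values in $[0,1]$ and with nonzero trace on $s=0$. By the trace theorem, $\phi\in W^{1,2}(\Land^n)\setminus W_0^{1,2}(\Land^n)$. The element $u$ of least norm in $\phi+W_0^{1,2}$ is therefore nonzero, and it solves $\Delta u=u$. Truncating a minimizing sequence shows that $0\leq u\leq1$. Now apply Theorem~\ref{thm:classical}(i).

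(ii) Since $\ell(t+s)\leq\e^{2s}\ell(t)$ for $s\geq0$, the hypothesis implies $\ell\geq c$ on $[0,\infty)$. In particular $L(t)\to\infty$. Lemma~\ref{lem:volume}(ii) gives $\vol U_n(R,\infty)\leq CR^{nd}$, and likewise for $n-1$. For large $m$, let
\[
\theta_m=\min\left(1,\left(2-m^{-1}\log L(a-\log q)\right)_+\right).
\]
These functions vanish for small $q$ and tend to one pointwise. By Lemmas~\ref{lem:balls} and~\ref{lem:volume}(ii),
\begin{equation}\label{eq:capacity}
\int_{U_n(R,\infty)}|\nabla\theta_m|_g^2\dd\!\vol
\leq\frac{C_R}{m^2}\int_{\{m\leq\log L\leq2m\}}\frac{\ell^{2-d/2}}{L}\dd t\leq\frac{C_R'}{m},
\end{equation}
because $\ell^{1-d/2}$ is bounded and $2\ell/L=(\log L)'$.

Let $u$ be a bounded solution of $\Delta u=u$. For compactly supported Lipschitz $\phi$, testing against $\phi^2u$ gives $\int\phi^2u^2\leq\int u^2|\nabla\phi|_g^2$. Take $\phi=\theta_m(\e^{-\beta\|\lm\|}-\e^{-\beta R})_+$ with $\beta>0$. Let $m\to\infty$ and then $R\to\infty$. By~\eqref{eq:capacity} and $g^{-1}\leq nk(0)I$,
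\[
\int\e^{-2\beta\|\lm\|}u^2\dd\!\vol\leq2nk(0)\beta^2\int\e^{-2\beta\|\lm\|}u^2\dd\!\vol<\infty .
\]
For small $\beta$ this forces $u=0$.

(iii) Let $v$ be the monotone function. For large $t$ we have $\ell(t)\asymp\int_0^\infty\e^{-2s}v(\e^{t+s})\dd s$. If $v$ is bounded, then $L(t)\leq C(1+t)$. Both~\eqref{eq:geo} and~\eqref{eq:test} hold, and Theorem~\ref{thm:main} applies. So assume that $v$ is nondecreasing.

Let $d=1$. If~\eqref{eq:geo} fails, use (i). If it holds, Lemmas~\ref{lem:balls} and~\ref{lem:volume}(iii) give $V(R)\leq CR^n$ for large $R$, and Theorem~\ref{thm:classical}(ii) applies.

Let $d\geq2$. We have $c\leq\ell(s)\leq C\ell(t)$ for $0\leq s\leq t$, so $L(t)\leq Ct\ell(t)$ for $t\geq1$. By~\eqref{eq:rho}, it follows that $\ell^{-d/2}\leq C\rho\rho'$ on $[1,\infty)$. Thus
\[
\int_0^{t+a}\ell^{-d/2}\leq C\left(1+\rho(t)^2\right).
\]
If $\rho(\infty)<\infty$, use (ii). Otherwise Lemmas~\ref{lem:balls} and~\ref{lem:volume}(ii) give geodesic completeness and polynomial volume growth, and Theorem~\ref{thm:classical}(ii) applies again.
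\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sobolev}]
The Gaussian kernel has $\psi(r)\leq Cr^2$, so~\eqref{eq:test} holds. The Sobolev kernel has $\widehat k(\xi)=(1+\sigma^2\|\xi\|^2)^{-s}$ and is covered by Theorem~\ref{thm:rough}(iii). For $d=1$ we have $\ell(t)\asymp\e^{(3-2s)t}$, so $\rho(\infty)=\infty$ exactly when $s\geq3/2$.
\end{proof}

\section{The Laplacian for slowly varying Gaussian mixtures}\label{sec:laplace}

\noindent
From now on $d=1$. We determine the drift of the logarithmic gaps between landmarks for kernels of the form
\begin{equation}\label{eq:mixture}
k(r)=\int_0^\infty\e^{-2s}h(s)\exp\left(-\tfrac12\e^{2s}r^2\right)\dd s,\qquad h'=-2\eps fh,\quad|f|\leq27 .
\end{equation}
Here $h$ is positive and locally Lipschitz, and $\eps>0$ is small. Such kernels satisfy the standing assumptions.

Fix $N\geq2$ and let $n=9N+2$. Divide $x_1<\dots<x_n$ into $7N+2$ consecutive blocks. Of these, $N$ are triples, including the first and the last, and the rest are single points. The gap $a$ is the interval $[x_a,x_{a+1}]$, and we put $t_a=-\log(x_{a+1}-x_a)$. We make the gaps into the vertices of a rooted tree with three kinds of edges.
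\begin{itemize}
\item The $7N+1$ gaps between blocks, read from left to right, form a path descending from the root. Its $7N$ edges are the \emph{spine edges}.
\item The longer gap of each triple is a child of the gap immediately to the right of that triple, or to the left for the last triple. This edge is a \emph{stem}.
\item The shorter gap of each triple is a child of the longer one, with ties broken arbitrarily. This edge is a \emph{tip}.
\end{itemize}
For an edge $e$ from $a$ to its child $b$, let $u_e=t_b-t_a$ and $J_e=[t_a,t_b]$. We add an edge $0$ above the root, with $u_0=t_{\rm root}$ and $J_0=(-\infty,u_0]$. Write $e'\prec e$ if $e'$ lies strictly below $e$. Then $x_1$ and the $u_e$ are local coordinates, and $\partial_e=\partial/\partial u_e$ is the sum of the $\partial/\partial t_a$ over the gaps below $e$.

Call a configuration \emph{separated} if $u_e\geq1/\eps$ for all edges other than tips, and $\max_at_a\leq u_0/\sqrt\eps$. Set $\delta_e(s)=\operatorname{dist}(s,J_e)$ and
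\[
H_e=\int_{J_e\cap[0,\infty)}h,\qquad h_e=\sup_{J_e\cap[0,\infty)}h,\qquad\bar h=\max_eh_e .
\]

\begin{lemma}\label{lem:laplace}
Let $\eps$ be small in terms of $N$. At each separated configuration there are probability measures $\pi_e$ on $[0,\infty)$, with densities at most $Ch\,\e^{-\delta_e}/(H_e+h_e)$, such that the numbers $p_e=\int f\dd\pi_e$ satisfy
\[
\Delta u_e=\eps H_e\Bigl(\sum_{e'\prec e}p_{e'}+O(\sqrt\eps)\Bigr)+O(\bar h/\eps).
\]
Moreover, $|\nabla u_e|_g^2=H_e+O(\bar h)$. All constants depend only on $N$.
\end{lemma}

\begin{proof}
\emph{Step 1: a single scale.} Let $\kappa(x)=(1-x^2)\e^{-x^2/2}$, and let $Y_a,Y_b'$ be independent and uniform on the gaps $a$ and $b$. Then
\[
g^{-1}(\db t_a,\db t_b)=\int_0^\infty h(s)\gamma_{ab}(s)\dd s,\qquad\gamma_{ab}=\E\,\kappa(X),\quad X=\e^s|Y_a-Y_b'| .
\]
The matrix $(\gamma_{ab})$ is positive semidefinite. Let $t_{ab}$ be the minimum of the $t_i$ over $i$ between $a$ and $b$ inclusive. Summing over the same range, $X=\sum_i\omega_i\e^{s-t_i}$, where each $\omega_i\in[0,1]$ either equals one or has a fixed bounded density. So $X\leq n\e^{s-t_{ab}}$, all partial derivatives of $X$ in $(s,t)$ are bounded by $X$, and $\E(1+X)^{-2}\leq C\e^{t_{ab}-s}$. Consequently the second derivatives of $\gamma_{ab}$ are bounded, and, with $D$ the gradient in $(s,t)$,
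\begin{equation}\label{eq:gamma}
|\gamma_{ab}-\one_{s\leq t_{ab}}|+|D\gamma_{ab}|\leq C\e^{-|s-t_{ab}|},\qquad
|\partial\gamma_{ab}/\partial t_i|\leq C\e^{t_{ab}-t_i}.
\end{equation}
These bounds hold at every configuration.

An edge in place of an index of $\gamma$ will denote the difference along that edge, or evaluation at the root for the edge $0$. At a separated configuration, $t_{ab}$ is attained at the lowest common ancestor of $a$ and $b$. So the double difference of $\one_{s\leq t_{ab}}$ along $e$ and $e'$ is $\one_{e=e'}\one_{J_e}$ almost everywhere. By~\eqref{eq:gamma} and the Cauchy--Schwarz inequality,
\[
|\gamma_{ee'}|\leq C\e^{-(\delta_e+\delta_{e'})/2},
\]
and this persists on a unit ball in $(s,t)$. We use Landau's inequality: a function bounded by $\eta\leq C$ on a unit ball, with bounded second derivatives, has gradient $O(\sqrt\eta)$ at the center. It gives $|D\gamma_{ee'}|\leq C\e^{-(\delta_e+\delta_{e'})/4}$. Let $\delta_{ee'}(s)$ be the minimum of $|s-t_{ab}|$ over the endpoints $a$ of $e$ and $b$ of $e'$. A geometric mean with~\eqref{eq:gamma} yields
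\begin{equation}\label{eq:envelope}
|\gamma_{ee'}-\one_{e=e'}\one_{J_e}|+|D\gamma_{ee'}|\leq C\e^{-(\delta_e+\delta_{e'}+\delta_{ee'})/8}.
\end{equation}

\emph{Step 2: the cometric is nearly diagonal.} Let $A_{ee'}=g^{-1}(\db u_e,\db u_{e'})=\int h\gamma_{ee'}$. Since $h\leq h_e\e^{54\eps\delta_e}$, we have
\begin{equation}\label{eq:slow}
h\,\e^{-(\delta_e+\delta_{e'})/16}\leq\sqrt{h_eh_{e'}} .
\end{equation}
Integrating~\eqref{eq:envelope} therefore gives
\begin{equation}\label{eq:A}
|A_{ee'}-\one_{e=e'}H_e|+|DA_{ee'}|\leq C\sqrt{h_eh_{e'}} .
\end{equation}
For two distinct tips, $\delta_e+\delta_{ee'}\geq1/\eps$, and the right-hand side improves by a factor $\eps$.

We claim that $A_{ee}\asymp H_e+h_e$. As $H_e\geq c\min(u_e,1/\eps)h_e$, this follows from~\eqref{eq:A} when $u_e$ exceeds a large constant. Otherwise $e$ is a tip of bounded length, with upper endpoint $a$ say. Since $\widehat\kappa>0$ almost everywhere, $\gamma_{ee}$ is positive, and by compactness $\gamma_{ee}\geq c$ on $[t_a,t_a+1]$. This proves the claim. In particular, $h_e\leq C\eps A_{ee}$ whenever $u_e\geq1/\eps$. Define $\pi_e(\db s)=h\gamma_{ee}\dd s/A_{ee}$, which has the stated density bound.

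The remaining entries of the cometric are $g^{-1}(\db x_1,\db x_1)=k(0)\asymp h(0)$ and the differences of
\[
g^{-1}(\db x_1,\db t_a)=\int_0^\infty\e^{-s}h(s)\,\E\bigl[Z\e^{-Z^2/2}\bigr]\dd s,\qquad Z=\e^s(Y_a-x_1)\leq n\e^{s-u_0}.
\]
These integrals and their gradients are $O(h(0)\e^{-u_0/2})$. Since $h_e\geq h(0)\e^{-54\sqrt\eps u_0}$, this is $O(\eps\sqrt{k(0)A_{ee}})$ for every $e$.

Let $G$ be the full cometric in the coordinates $(x_1,u)$, and $G_0$ its diagonal. We have shown that, for every $e$,
\begin{equation}\label{eq:G}
G_0^{-1/2}GG_0^{-1/2}=I+O(\sqrt\eps),\qquad G_0^{-1/2}(\partial_eG)G_0^{-1/2}=O(1).
\end{equation}

\emph{Step 3: derivatives along long edges.} Let $u_e\geq1/\eps$ and $(e',e'')\neq(e,e)$. Put $\theta=1$ if $e',e''\preceq e$, and $\theta=0$ otherwise. We claim that
\begin{equation}\label{eq:shift}
\partial_e\gamma_{e'e''}=-\theta\,\partial_s\gamma_{e'e''}+O(\e^{-u_e/4}).
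\end{equation}
The gaps below $e$ are consecutive. If $a$ and $b$ are both among them, then $\partial_e\gamma_{ab}=-\partial_s\gamma_{ab}$ by scaling. Otherwise $\partial_e\gamma_{ab}=O(\e^{-u_e})$ by the second bound in~\eqref{eq:gamma}. Up to symmetry, this leaves the case $e'=e\neq0$ and $e''\prec e$, where we must bound $\partial_s\gamma_{ae''}$ for the upper endpoint $a$ of $e$. Here
\[
|\gamma_{ae''}|^2\leq\gamma_{aa}\gamma_{e''e''}\leq C\e^{-(s-t_a)_+-\delta_{e''}}\leq C\e^{-u_e},
\]
and Landau's inequality proves the claim.

The error in~\eqref{eq:shift} also obeys the bound~\eqref{eq:envelope}. Take the geometric mean of the two bounds, use~\eqref{eq:slow}, and integrate by parts. This gives
\begin{equation}\label{eq:dA}
\partial_eA_{e'e''}=-2\eps\theta\int fh\gamma_{e'e''}\dd s+O\bigl(\eps^2\sqrt{h_{e'}h_{e''}}\bigr).
\end{equation}
The boundary term at $s=0$ is absorbed in the error by~\eqref{eq:envelope}, since $\delta_{e'e''}(0)\geq1/\eps$ and since $\theta=1$ excludes $e'=e''=0$. The integral in~\eqref{eq:dA} has modulus at most $27\sqrt{A_{e'e'}A_{e''e''}}$. Also $|\partial_eA_{ee}|\leq Ch_e\leq C\eps A_{ee}$. So for such $e$, the second matrix in~\eqref{eq:G} is $O(\eps)$.

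\emph{Step 4: conclusion.} Let $W=-\frac12\log\det G$, so that $\partial_eW=-\frac12\operatorname{tr}(G^{-1}\partial_eG)$. By~\eqref{eq:G} we always have $\partial_eW=O(1)$. If $u_e\geq1/\eps$, then~\eqref{eq:G} and Step~3 give
\[
\partial_eW=-\frac12\sum_{e'}\frac{\partial_eA_{e'e'}}{A_{e'e'}}+O(\eps^{3/2})
=\eps\sum_{e'\prec e}p_{e'}+O\Bigl(\frac{h_e}{A_{ee}}\Bigr)+O(\eps^{3/2}).
\]
As $G$ does not depend on $x_1$, the bound~\eqref{eq:A} shows that
\[
\Delta u_e=\sum_{e'}\left(\partial_{e'}A_{ee'}+A_{ee'}\partial_{e'}W\right)=A_{ee}\partial_eW+O(\bar h),
\]
and that $A_{ee}=H_e+O(\bar h)$. This proves the lemma when $u_e\geq1/\eps$. Otherwise $e$ is a tip with $A_{ee}=O(\bar h/\eps)$, and the lemma holds as well.
\end{proof}

\section{Construction of an exploding Brownian motion}\label{sec:explosion}

\noindent
Lemma~\ref{lem:laplace} suggests that clusters contract at scales where $h$ decreases and resist contraction where $h$ increases. We let $h$ alternate between plateaus and deep valleys. The spine will push the triples out of one valley. As the triples descend into the next valley, they pull the spine after them, and the cycle repeats. We first analyze one deterministic cycle and then show that Brownian motion follows it.

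Let $N$ be a large absolute constant and $\lambda=16^{26N}$. Define
\[
\varphi=\begin{cases}
1&\text{on }[0,6)\cup[6.08,7),\\
26&\text{on }[6,6.08),\\
-3&\text{on }[7,10),\\
0&\text{on }(-\infty,0)\cup[10,11),
\end{cases}
\]
and $\varphi(11+\lambda y)=\varphi(y)$ for $0\leq y<10$. Note that $\int_0^{10}\varphi=0$ and that $\int_0^y\varphi\geq\min(y,10-y)$ on $[0,10]$. For $\lambda_*\in[\lambda/2,2\lambda]$, let $\Lambda$ equal $1$ on $(-\infty,10]$ and $\lambda_*$ on $[11,\infty)$, and be affine in between.

Index the triples by $\beta=1,\dots,N$, and write $p_\beta$ for $p_e$ when $e$ is the tip of the triple $\beta$. We consider Lipschitz functions $y$, $v_\beta$ and, for spine edges $e$, $w_e$ of a time $\tau$. With $y_\beta=y+v_\beta$, we require almost everywhere that
\begin{equation}\label{eq:system}
\begin{gathered}
\dot y=\Lambda(y)\sum_{e\neq0}p_e,\qquad
\dot v_\beta=\bigl(\Lambda(y_\beta)-\Lambda(y)\bigr)p_\beta,\\
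\dot w_e=\Lambda'(y)\sum_{e'\prec e}p_{e'}\quad\text{if }y\notin\{0,10,11\}.
\end{gathered}
\end{equation}
The measurable functions $p_e$ are subject to two rules.
\begin{enumerate}[(a)]
\item $p_e$ lies in the convex hull of the one-sided limits of $\varphi$ at the points of $\{y\}$, $[y,y_\beta]$ or $\{y_\beta\}$, according as $e$ is a spine edge, the stem of $\beta$ or the tip of $\beta$.
\item For the stem of $\beta$, we have $p_e=0$ whenever $(y,y_\beta)$ meets $(10,11)$.
\end{enumerate}

\begin{lemma}\label{lem:cycle}
Let $N$ be large enough. Consider a solution on $[0,\tau_*]$ with $y\leq12$ and with $y(0)=1/\lambda$, $|v_\beta(0)-6|\leq1/2$ and $w_e(0)=0$. Then $\tau_*\leq16$, and throughout
\[
y\geq1/\lambda,\qquad 5.5\leq v_\beta\leq7\lambda,\qquad 0\leq w_e\leq\log(\lambda/8).
\]
If $y(\tau_*)=12$, then $|v_\beta(\tau_*)/\lambda-6|\leq1/4$ and $w_e(\tau_*)\geq\log8$.
\end{lemma}

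\begin{proof}
Implied constants in this proof are absolute, and all statements apply for as long as the solution is defined. Let $\eta_\beta=(y_\beta-11)/\lambda$. We work up to the first time at which some $\eta_\beta$ equals $6.08$, and will see that this never happens.

Each $v_\beta$ is nondecreasing, because $\Lambda(y_\beta)=\Lambda(y)$ if $y_\beta\leq10$, and $p_\beta\geq0$ otherwise. Also $\dot v_\beta\leq52\lambda$. While $0<y<7$, we have $\dot y\geq7N-3N-3N=N$. So $y$ reaches $6$ at a time $\tau_0\leq6/N$ and never drops below $6$ again, and $\eta_\beta(\tau_0)=O(1/N)$.

After $\tau_0$ we have $y_\beta>11$ and $1\leq p_\beta\leq26$. Put $P=\sum_\beta p_\beta$. If $y>10$, all $p_e$ are nonnegative and $\dot y\geq P\geq N$. If $y\leq10$, the stems contribute nothing, and
\[
\dot v_\beta=(\lambda_*-1)p_\beta,\qquad\dot y\geq P-21N,
\]
with equality when $7<y<10$. In both cases $y_\beta$ increases strictly. Hence $p_\beta=1$ until $\eta_\beta=6$, and $p_\beta=26$ afterwards. So $P$ is nondecreasing. It follows that $y\leq7$ as long as $P\leq21N$, and that $y$ increases strictly afterwards.

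Let $\tau_1$ be the first time at which some $\eta_\beta$ equals $6$. On $[\tau_0,\tau_1]$ we have $P=N$, and so $\eta_\beta=(\lambda_*-1)\tau/\lambda+O(1/N)$ for every $\beta$. Thus $\tau_1\leq15$, and all $\eta_\beta(\tau_1)$ equal $6+O(1/N)$. Within a further time $O(1/N)$, either $y>10$ or all $\eta_\beta$ exceed $6$. From then on $\dot y\geq N$. As $y\leq12$, the solution ends by the time $\tau_1+O(1/N)$, and $\eta_\beta=6+O(1/N)$ from $\tau_1$ onwards. For large $N$, the value $6.08$ is therefore not reached, and the claims on $\tau_*$, $y$ and $v_\beta$ follow.

The function $y$ takes each of the values $10$ and $11$ at most once. So $w_e$ changes only while $10<y<11$. At those times only the tips contribute, and
\[
\dot w_e=\frac{\sum_{\beta\text{ below }e}p_\beta}{P}\,\frac{\db}{\db\tau}\log\Lambda(y).
\]
The last triple lies below every spine edge, and the first lies below none. So the fraction is between $1/(26N)$ and $1-1/(26N)$. Over a full crossing $\log\Lambda(y)$ increases by $\log\lambda_*$, and the bounds on $w_e$ follow from $\lambda=16^{26N}$.
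\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $N$ as in Lemma~\ref{lem:cycle} and let $n_0=9N+2$.

\emph{Step 1: the kernel.} Put $T_j=\lambda^j$ and $S_j=11T_j/(\lambda-1)$, so that $S_{j+1}=S_j+11T_j$. By hypothesis, $T_j/\Omega(T_j)$ is summable. Hence so is
\[
b_j=\sum_{i\geq0}2^{-|i-j|}\frac{T_i}{\Omega(T_i)} .
\]
The numbers $M_j=T_j/b_j$ satisfy
\[
\lambda/2\leq M_{j+1}/M_j\leq2\lambda,\qquad cT_j\leq M_j\leq\min\left(\Omega(T_j),C2^jT_j\right).
\]
Let $m_j=(M_{j+1}-M_j)/T_j\asymp1/b_j$. For $j\geq j_0$, define
\[
h(S_j+T_jy)=\begin{cases}
m_{j-1}^{1-y/10}\,m_j^{y/10}\exp\left(-2\eps T_j\int_0^y\varphi\right),&0\leq y\leq10,\\
m_j,&10\leq y\leq11,
\end{cases}
\]
and let $h$ be constant on $[0,S_{j_0}]$. We call the two pieces the $j$th valley and the $j$th plateau. The function $f=-h'/(2\eps h)$ vanishes on the plateaus and equals $\varphi(y)+O(1/(\eps T_j))$ in the $j$th valley. So $|f|\leq27$ if $j_0=j_0(\eps)$ is large. Define $k$ by~\eqref{eq:mixture}, with $\eps$ to be fixed in Step~3.

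Let $H(t)=\int_0^th$. The $j$th plateau contributes $M_{j+1}-M_j$ to $H$, and the $j$th valley contributes $O(2^j/\eps)$. With $\lambda_*=M_{j+1}/M_j$, it follows that, as $j\to\infty$,
\begin{equation}\label{eq:limits}
H(S_j+T_jy)/M_j=\Lambda(y)+o(1),\qquad b_jh(S_j+T_jy)=\Lambda'(y)+o(1).
\end{equation}
The first relation is uniform on $[0,11+10\lambda]$. The second is locally uniform on $(0,12]\setminus\{10,11\}$, and $b_jh\leq4\lambda$ on all of $[S_j,S_{j+2}]$.

For $t\in[S_j,S_{j+1}]$ with $j$ large, we have $t\geq T_{j-1}$. Hence
\[
\e^{2t}\psi(\e^{-t})\leq CH(t)\leq C'M_{j-1}\leq C''\min\left(\Omega(t),t^2\right).
\]
The Fourier transform
\[
\widehat k(\xi)=\sqrt{2\pi}\int_0^\infty\e^{-3s}h(s)\exp\left(-\tfrac12\e^{-2s}\xi^2\right)\dd s
\]
is positive and continuous, and it is at least $b|\xi|^{-4}$ for $|\xi|\geq1$. Multiplying $k$ by a small constant affects neither kind of completeness, and doing so at the end gives (i). The bound by $t^2$ gives $\rho(\infty)=\infty$. For two landmarks, the volume density is at most $C\psi^{-1/2}$, so $\vol U_2(R,t)\leq CR(R+\rho(t))$. Lemma~\ref{lem:balls} and Theorem~\ref{thm:classical}(ii) now give (ii).

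\emph{Step 2: one cycle of the diffusion.} Fix a large $j$ and run the diffusion generated by $(b_j/\eps)\Delta$ on $\Land^{n_0}$, with time parameter $\tau$. One unit of $\tau$ corresponds to Brownian time $2b_j/\eps$. If the triple $\beta$ has gaps $a$ and $a+1$, and its stem starts at the gap $i$, put
\[
v_\beta=\frac{t_a-t_i}{T_j},\qquad z_\beta=\frac{t_{a+1}-t_a}{4^j}.
\]
Put also $y=(u_0-S_j)/T_j$, and $w_e=\log(u_e/u_e|_{\tau=0})$ for spine edges $e$. All these functions are smooth. We start in the nonempty set
\[
\mathcal G_j=\left\{y=1/\lambda,\ |v_\beta-6|\leq\tfrac12,\ |z_\beta|\leq1,\ 4^j\leq u_e\leq4^{-j}T_j\right\},
\]
where the conditions are imposed for all triples and all spine edges. We stop as soon as one of the conditions
\begin{equation}\label{eq:stop}
\tau<20,\quad 0<y<12,\quad 5<v_\beta<8\lambda,\quad|w_e|<\log\lambda,\quad|z_\beta|<2
\end{equation}
fails. Until then the $t_a$ stay in a compact set, so by translation invariance there is no earlier explosion.

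For small $\eps$ and large $j$, the configurations visited are separated, and $\bar h\leq C2^j$. Spine edges and tips have length $o(T_j)$, and spine edges have length at least $4^j/\lambda$. By Lemma~\ref{lem:laplace}, It\^o's formula and~\eqref{eq:limits}, the drifts of $y$, $v_\beta$, $w_e$ and $z_\beta$ are, respectively,
\begin{equation}\label{eq:drifts}
\Lambda(y)\sum_{e\neq0}p_e,\qquad\bigl(\Lambda(y_\beta)-\Lambda(y)\bigr)p_\beta,\qquad
\frac{b_jH_e}{u_e}\sum_{e'\prec e}p_{e'},\qquad0,
\end{equation}
up to errors $O(\sqrt\eps)+o(1)$. The constant in the first error depends only on $N$. The second error tends to zero uniformly as $j\to\infty$ for fixed $\eps$.

Since $|\nabla u_e|_g^2\leq C2^j(1+u_e)$, each martingale part has quadratic variation at most $C_\eps2^{-j}$. Call a path \emph{good} if all its martingale parts stay below $2^{-j/4}$ in modulus. By Doob's inequality, good paths have probability at least $1-C_\eps2^{-j/2}$, uniformly over the starting point in $\mathcal G_j$.

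\emph{Step 3: good paths complete the cycle.} We claim that, for some small $\eps$ and all large $j$, every good path stops in $\mathcal G_{j+1}$. Suppose not. Then there are good paths that stop outside $\mathcal G_{j+1}$, along a sequence with $\eps\to0$ and with $j\to\infty$ as fast as we please. We choose $j$ so large that all terms which are $o(1)$ for fixed $\eps$ tend to zero.

The drifts~\eqref{eq:drifts} are uniformly bounded. Along a subsequence, the stopped paths therefore converge uniformly to Lipschitz functions. We may also assume that the $p_e$ converge weak-$*$ in $L^\infty$, that the stopping times and the ratios $\lambda_*$ converge, and that all paths are stopped by the same condition in~\eqref{eq:stop}. By~\eqref{eq:limits}, the limit solves~\eqref{eq:system}, and the limits of the $z_\beta$ are constant.

We check the two rules. The density of $\pi_e$ is at most $C\e^{-\delta_e/2}$, so $\pi_e$ concentrates within distance $o(T_j)$ of $J_e$. At each time, all limit points of $p_e$ therefore lie in the interval prescribed by (a), and this passes to the weak-$*$ limit. Next let $e$ be the stem of $\beta$, and fix a time at which the limiting interval $(y,y_\beta)$ meets $(10,11)$. Then $H_e/M_j$ is bounded below by a positive constant. Since $f$ vanishes outside the valleys, $\int|f|h\,\e^{-\delta_e}=O(2^j/\eps)=o(M_j)$. So $p_e\to0$, which is (b).

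Lemma~\ref{lem:cycle} and the constancy of $z_\beta$ now exclude every reason for stopping other than $y=12$. The lemma also shows that, far along the subsequence, the paths end with
\[
y=12,\qquad|v_\beta/\lambda-6|\leq\tfrac12,\qquad|z_\beta|\leq2,\qquad\log4\leq w_e\leq\log(\lambda/4).
\]
Since $S_j+12T_j=S_{j+1}+T_{j+1}/\lambda$, such endpoints belong to $\mathcal G_{j+1}$. This contradiction proves the claim.

\emph{Step 4: explosion.} Fix $\eps$ as in Step~3, and start Brownian motion in $\mathcal G_j$ with $j$ large. By the strong Markov property, with probability at least $1-C_\eps\sum_{i\geq j}2^{-i/2}>0$ it visits all the sets $\mathcal G_i$ with $i\geq j$ within the time $\sum_{i\geq j}40b_i/\eps<\infty$. These sets leave every compact subset of $\Land^{n_0}$. So the lifetime is finite with positive probability, which proves (iii).
\end{proof}

\end{document}
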